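\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{A Short Proof of Higher Regularity for the \\ Mixed-Type Airy and Prandtl Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer and Masmoudi showed that finitely many corrections of the lateral data produce solutions with any prescribed number of tangential derivatives, both for the forward-backward Airy equation and for the stationary Prandtl system near a reversed Falkner--Skan flow. We give short, self-contained proofs of both theorems. For the Airy equation, a few lines of duality replace the dual profiles and the degree count. For the Prandtl system, one global change of variables gives an autonomous equation on a fixed strip, which we solve by a single energy estimate and the implicit function theorem. The a priori estimates of their companion paper are not used.
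\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Setup and Main Result for Airy}

This paper concerns two parabolic equations whose direction of evolution reverses across a curve. The first is the Airy problem
\begin{equation}\label{airy}
\begin{aligned}
&\rho\p_t\Omega-\p_\rho^2\Omega=G\quad\text{in }(0,1)\times\R,\\
&\Omega(0,\rho)=\Xi(\rho)\ \text{ for }\rho>0,\qquad \Omega(1,\rho)=\Xi(\rho)\ \text{ for }\rho<0,
\end{aligned}
\end{equation}
with $\Omega\in L^2((0,1);H^1(\R))$. Dalibard, Marbach and Rax \cite{DMR} showed that smooth data need not give a smooth solution. Iyer and Masmoudi \cite[Theorem 1.2]{IM} showed that finitely many adjustments of $\Xi$ restore any given number of $t$-derivatives. We prove this in the following form.

\begin{theorem}\label{thm:airy}
Fix $k\ge1$ and a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. There are $e_1,\dots,e_{2k}\in C_c^\infty(\R\setminus\{0\})$ with the following property. Let $G$ be smooth, with $G$ and all its derivatives in $L^2$, and let $\bar\Xi\in C_c^\infty(\R\setminus\{0\})$. Then there are $4k$ numbers $c_i,q_j^\pm$, linear in $(G,\bar\Xi)$, such that for the data
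\begin{equation}\label{airydata}
\Xi=\bar\Xi+\sum_{i=1}^{2k}c_ie_i+\chi(|\rho|)\sum_{j=0}^{k-1}q_j^\pm\rho^{3j+2},\qquad \pm\rho>0,
\end{equation}
the unique solution of \eqref{airy} belongs to $H^k((0,1);H^1(\R))$.
\end{theorem}

In \cite{IM}, $\bar\Xi$ obeys constraints which make the solution with $G=0$ regular. For such $\bar\Xi$, linearity lets us use the numbers attached to $(G,0)$, which depend on $G$ alone.

\subsection{Setup and Main Result for Prandtl}

The second equation is the stationary Prandtl system on $(1,1+L)\times(0,\infty)$,
\begin{equation}\label{prandtl}
\begin{aligned}
&u_P\p_xu_P+v_P\p_yu_P-\p_y^2u_P=u_Eu_E',\qquad (u_P,v_P)=(\p_y\psi_P,-\p_x\psi_P),\\
&\psi_P=u_P=0\ \text{ at }y=0,\qquad u_P\to u_E(x)\ \text{ as }y\to\infty .
\end{aligned}
\end{equation}
Here $u_E=x^n$, $n=\beta/(2-\beta)$ and $\beta<0$. We fix a reversed Falkner--Skan profile \cite{St,Ha}, that is, a solution of
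\begin{equation}\label{FS}
f'''+ff''+\beta(1-f'^2)=0,\qquad f(0)=f'(0)=0,\qquad f''(0)<0,\qquad |f'|<1,
\end{equation}
such that $f'\to1$ exponentially fast. It yields the solution
\[
\psi_{FS}=c_\beta^{-1}x^{\frac{n+1}2}f(\eta),\qquad u_{FS}=x^nf'(\eta),\qquad \eta=c_\beta\,y\,x^{\frac{n-1}2},\qquad c_\beta^2=\tfrac{n+1}2 .
\]
(The constant $c_\beta$ is suppressed in \cite{IM}.) Write $\psi_P=\psi_{FS}+\eps\psi_R$ and $u_R=\p_y\psi_R$. As in \cite{IM}, the data $F=(F_{Left},F_{Right})$ are imposed on
\[
\omega_g=\p_yu_R-\frac{\p_y^2u_{FS}}{\p_yu_{FS}}\,u_R .
\]
Let $y_1$ be the positive zero of $u_P(1,\cdot)$, which is unknown, and $y_2$ that of $u_{FS}(1+L,\cdot)$. The conditions are
\begin{equation}\label{sides}
\begin{aligned}
\omega_g(1,y)&=F_{Left}\big(L^{-\frac13}(y/y_1-1)\big),&& y>y_1,\\
\omega_g(1+L,y)&=F_{Right}\big(L^{-\frac13}(y/y_2-1)\big),&& 0<y<y_2,
\end{aligned}
\end{equation}
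and the data are required to satisfy
\begin{equation}\label{mean}
\int_0^{y_2}\frac{F_{Right}\big(L^{-\frac13}(y/y_2-1)\big)}{\p_yu_{FS}(1+L,y)}\ud y=0 .
\end{equation}
Let $\cP$ be the space of $F\in C_c^\infty([0,\infty))\times C_c^\infty((-L^{-1/3},0])$ for which this integral converges. Convergence means that the numerator vanishes at the one zero of the denominator. Without this, \eqref{sides} would force the vorticity to be unbounded.

\begin{theorem}[Existence]\label{thm:main}
There is a set of resonant lengths, depending only on $f$ and finite in every bounded interval, such that for every other $L>0$ and every $k\ge1$ there are $\mathbf e_1,\dots,\mathbf e_{4k+1}\in\cP$ with the following property. For every $\bar F\in\cP$ and all small $\eps>0$ there is $\mathbf A\in\R^{4k+1}$ such that
\[
F=\cN_{side}[\bar F]:=\bar F+\sum_iA_i\mathbf e_i
\]
satisfies \eqref{mean}, and the problem \eqref{prandtl}, \eqref{sides} has a solution, unique near $\psi_{FS}$, with
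\begin{equation}\label{bound}
|\mathbf A|+\sum_{j=0}^k\|\p_x^ju_R\|_{L^2_xH^1_y}\le C\|\bar F\|_{C^N},\qquad N=3k+6 .
\end{equation}
For $\bar F$ supported in a fixed compact set, the smallness condition is $\eps\|\bar F\|_{C^N}\le\eps_0$, the constants $\eps_0,C$ do not depend on $\eps$ or $\bar F$, and $\mathbf A$ is a $C^1$ function of $\bar F$. In particular $\cN_{side}$ is a compact, indeed finite-rank, perturbation of the identity.
\end{theorem}

Uniqueness holds in a ball of the space $X_1$ of Section \ref{sec:spaces}, whose radius does not depend on $\eps$. This class contains every solution of the problem for which $\psi_P-\psi_{FS}$ is small in the unweighted norm $C^9$.

Theorem \ref{thm:main} is the main result of \cite{IM}, Theorem 1.4 there, with its standing assumptions on $\eps$ and $L$ made explicit. It also gives the regularity and the parameter count of \cite[Theorem 1.5]{IM}, and it needs no orthogonality conditions on $\bar F$. Our constants depend on $L$. We do not reprove the stability estimates of \cite{IM22}, which track their behavior as $L\to0$.

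\subsection{Related Literature}

The weak theory of forward-backward equations goes back to Baouendi and Grisvard \cite{BG}. Lemma \ref{lem:weak} is essentially their result, and we prove it by a dilation argument of the kind used by Beals \cite{Be}.

Two ideas come from \cite{DMR}. The first is to solve for a tangential derivative, integrate it from the inflow boundary, and match across the interface. They show in this way that $k$ derivatives cost $2k$ conditions on the source. The second, for which they thank Otto, Brenier and a referee, is to use $u$ as the vertical variable, so that the implicit function theorem applies. Their Prandtl theorem is posed in a thin neighborhood of the curve $\{u=0\}$, where $u$ is monotone in $y$.

The whole half-strip is treated in \cite{IM22,IM}. From \cite{IM22} we take the unknown $\omega_g$, the use of Crocco variables near the interface and von Mises variables away from it, and the exclusion of resonant lengths. The construction in \cite{IM} iterates on top of the a priori estimates of \cite{IM22}, and proves independence of the constraints by a moment argument and a count of degrees. We keep its monomials $\rho^{3j+2}$, its use of moments in $t$, and its use of analyticity in $L$. Testing against exponentials, as in Proposition \ref{prop:span}, is familiar from control theory \cite{FR}.

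\subsection{Overview of Strategy}

\paragraph{\textsc{One chart}} For fixed $x$, the map $y\mapsto(\psi,u)$ is a regular plane curve, although neither component is monotone. We write it as a graph over the Falkner--Skan curve, along a transversal direction which is horizontal where $u=0$ and vertical at infinity. This fixes the free boundary and removes the loss of derivatives caused by $v\p_yu$. The linearized operator is a forward-backward operator in divergence form, with coefficients independent of the tangential variable. There are no regions to couple and no commutators to estimate.

\paragraph{\textsc{Spanning instead of independence}} The sources which give regular solutions have finite codimension. We only need the data to span a complement, so the constraints never have to be computed or compared. A functional which annihilates both is a solution of the adjoint equation with too many boundary conditions, and it vanishes.

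\section{Results on the Airy Equation}

\subsection{Weak Solutions}\label{sec:weak}

The following setting serves both problems. The variable $s$ ranges over $\Sigma=\R$ or $(0,\infty)$, and $\nu$ is a measure with smooth positive density on $\bar\Sigma$. The smooth function $m$ has the sign of $s-s_0$ in $\Sigma$, and $m'(s_0)>0$. Let $V$ be the completion of $C_c^\infty(\bar\Sigma)$ for $\|v\|_V^2=\int(v'^2+(1+|m|)v^2)\ud\nu$. Dualities are taken with respect to $\nu$, and $L^2V$ means $L^2((0,T);V)$. Put
\[
W=\{w\in L^2V:\ m\p_tw\in L^2V'\},\qquad \Gamma=\{t=0,\ s>s_0\}\cup\{t=T,\ s<s_0\}.
\]
We call $\Gamma$ the inflow boundary, and the rest of $\{t=0,T\}$ the outflow boundary. A trace $w|_\Gamma$ is regarded as a function of $s$. Integration from $\Gamma$ is denoted by
\[
Iw=\int_0^tw\ud t'\quad(s>s_0),\qquad Iw=\int_T^tw\ud t'\quad(s<s_0).
\]

\begin{lemma}\label{lem:weak}
The space $W$ embeds in $C([0,T];L^2(|m|\nu))$. On $W_0=\{w\in W:w|_\Gamma=0\}$,
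\begin{equation}\label{trace}
\sup_t\int|m|w^2\ud\nu\le C\|w\|_{L^2V}\|m\p_tw\|_{L^2V'},\qquad \int_0^T\langle m\p_tw,w\rangle\ud t\ge0,
\end{equation}
with $C$ independent of $T$. If $A:L^2V\to L^2V'$ is bounded and coercive, then $m\p_t+A$ is an isomorphism from $W_0$ to $L^2V'$.
\end{lemma}

\begin{proof}
Near $s_0$ use the smooth increasing coordinate $\rho$ with $\rho(s_0)=0$ and $\rho\ud\rho=m\ud\nu$. Let $\xi$ be a cutoff in this chart, equal to $1$ near $s_0$. On $L^2(\R_+,\rho\ud\rho)$, the operator $\Pi v=v(\rho)-v(2\rho)$ satisfies $\|\Pi v\|\ge\frac12\|v\|$, and $\Pi^*v=v(\rho)-\frac14v(\rho/2)$. Set
\[
S=1_{s>s_0}\big(\xi\,\Pi^*\Pi\,\xi+(1-\xi)^2\big),\qquad Q(v)=\int mv\,Sv\ud\nu\simeq\int_{s>s_0}mv^2\ud\nu .
\]
Since $\Pi^*\Pi v$ vanishes at $\rho=0$, the operator $S$ is bounded on $V$. Functions smooth in $t$ are dense in $W$, and they satisfy $\frac{\mathrm d}{\mathrm dt}Q(w)=2\langle m\p_tw,Sw\rangle$. Hence
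\[
Q(w(t))\le Q(w(t'))+C\|w\|_{L^2V}\|m\p_tw\|_{L^2V'} .
\]
The side $s<s_0$ is symmetric. Averaging in $t'$ gives the embedding, and taking $t'$ on $\Gamma$ gives the first bound. The second follows from Green's formula $2\int\langle m\p_tw,w\rangle=\int m(w(T)^2-w(0)^2)\ud\nu$, which now holds on $W$ by density.

Thus $m\p_t+A$ is injective with closed range. If $z\in L^2V$ annihilates the range, then $-m\p_tz+A^*z=0$, so $z\in W$. The polarized Green formula shows that $z$ vanishes on the outflow boundary. Testing the equation with $z$ gives $z=0$.
\end{proof}

For \eqref{airy} take $s=m=\rho$, $\ud\nu=\ud\rho$, $T=1$, and $B=\rho\p_t-\p_\rho^2$. Conjugation by $e^{\delta t\tanh\rho}$ turns $B$ into $\rho\p_t+A$, where
\[
\langle Av,v\rangle\ge\int v'^2+(\delta\rho\tanh\rho-\delta^2)v^2 .
\]
This is coercive for small $\delta$, so $B:W_0\to L^2V'$ is an isomorphism. Uniqueness also holds in $L^2H^1$: if $w\in L^2H^1$ solves the homogeneous problem, then $\chi(|\rho|/R)w\in W_0$, and its image under $B$ tends to $0$ in $L^2$ as $R\to\infty$.

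\subsection{Higher Derivatives}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
Let $\cY=I^kL^2$ be the space of $G\in H^k_tL^2_\rho$ with $\p_t^jG|_\Gamma=0$ for $j<k$. Let $\cY_{reg}$ consist of those $G\in\cY$ for which $B^{-1}G\in H^k_tH^1_\rho$.

\step{Step 1: $\cY_{reg}$ is closed, of codimension at most $2k$.} For $G\in\cY$ put $w=I^kB^{-1}\p_t^kG$. Then $Bw=G$ on each side of $\rho=0$. The jump of $w$ across $\rho=0$ is killed by $\p_t^k$, so it is a polynomial of degree less than $k$. Suppose it vanishes. Then $w\in H^k_tV$, and $Bw-G\in L^2_tH^{-1}_{loc}$ has the form $p(t)\delta_{\rho=0}$, again with $\p_t^kp=0$. If $p=0$ as well, then $G\in\cY_{reg}$. These are $2k$ continuous linear conditions on $G$.

\step{Step 2: the data span a complement.} Let $M=\rho^{-1}\p_\rho^2$, and let $\tau=t$ for $\rho>0$ and $\tau=t-1$ for $\rho<0$. For $e\in C_c^\infty(\R\setminus\{0\})$ put
\[
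z_e=\sum_{j=0}^k\frac{\tau^j}{j!}M^je,\qquad\text{so that}\qquad z_e|_\Gamma=e,\qquad Bz_e=-\frac{\tau^k}{k!}(M^ke)''\in\cY .
\]
A continuous functional on $\cY$ has the form $G\mapsto\iint\Theta\,\p_t^kG$ with $\Theta\in L^2$. Suppose it vanishes on $\cY_{reg}$ and on all $Bz_e$, and set $\theta_j=\int_0^1\tau^j\Theta\ud t\in L^2(\R)$. Test it on $Bz_e$, and on $BI^k(\tau^je)\in\cY_{reg}$ for $j\ge1$. On each half-line we obtain
\[
(\p_\rho^2\rho^{-1})^k\theta_0''=0,\qquad \theta_j''=j\rho\,\theta_{j-1}.
\]
By the first equation $\theta_0$ is a polynomial on each half-line. It lies in $L^2$, so it is zero. By the second equation and induction, each $\theta_j$ is affine on each half-line, hence zero. Thus $\Theta=0$. We can therefore choose at most $2k$ functions $e_i$ such that the $Bz_{e_i}$ are a basis of a complement of $\cY_{reg}$. Any remaining $e_i$ are set to zero.

\step{Step 3: the corners.} Let $\Xi_0$ be \eqref{airydata} with $c_i=0$. On each half-line define
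\[
\rho\,\Xi_{j+1}=\Xi_j''+\p_t^jG|_\Gamma,\qquad 0\le j<k .
\]
At $\rho=0^\pm$ the right side involves only $q_0^\pm,\dots,q_j^\pm$, and the coefficient of $q_j^\pm$ is not zero. Choose the $q_j^\pm$ successively to make it vanish. Then each $\Xi_j$ is smooth up to $0^\pm$, and $\langle\rho\rangle\Xi_j$ has all its derivatives in $L^2$ on each half-line. Extending across $\rho=0$ and interpolating in $t$, we get a polynomial $\Omega^a$ in $t$, with coefficients in $\langle\rho\rangle^{-1}H^2(\R)$, such that $\p_t^j\Omega^a|_\Gamma=\Xi_j$ for $j\le k$.

Now $G-B\Omega^a\in\cY$. Write it as $G_{reg}+\sum c_iBz_{e_i}$ with $G_{reg}\in\cY_{reg}$. The required solution is $\Omega=\Omega^a+\sum c_iz_{e_i}+B^{-1}G_{reg}$.
\end{proof}

\section{The Prandtl Equations as a Flow of Curves}

\subsection{The $(t,\eta)$ Coordinates}

Put $t=c_\beta^2\log x$, $T=c_\beta^2\log(1+L)$, and $\psi_P=c_\beta^{-1}x^{\frac{n+1}2}\psi(t,\eta)$. Then \eqref{prandtl} becomes the autonomous equation
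\begin{equation}\label{auto}
uu_t-\psi_tu_\eta=u_{\eta\eta}+\psi u_\eta+\beta(1-u^2),\qquad u=\psi_\eta,
\end{equation}
with $\psi=u=0$ at $\eta=0$ and $u\to1$ at infinity. Its linearization at $f$ is
\[
P\varphi=f'\varphi_{t\eta}-f''\varphi_t-\varphi_{\eta\eta\eta}-f\varphi_{\eta\eta}+2\beta f'\varphi_\eta-f''\varphi .
\]

We record some properties of $f$, which is analytic. By \eqref{FS}, $f'''>0$ wherever $f''=0$. So $f''$ has exactly one zero, $f'$ has exactly one positive zero $s_0$, and $f''>0$ on $[s_0,\infty)$. There the ratio $z=(1-f')/f''$ solves $z'=-1+fz+\beta(1+f')z^2$. Far out, $z$ can cross a given positive level only upwards. If it were unbounded it would therefore tend to infinity, contradicting the exponential decay of $1-f'$. Hence $z$ is bounded, its derivatives grow at most polynomially, and
\begin{equation}\label{gauss}
f'''/f''=-\eta+O(1),\qquad 1-f'\lesssim f''=e^{-\eta^2/2+O(\eta)}\qquad(\eta\to\infty).
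\end{equation}

\subsection{The $(t,s)$ Coordinates}\label{sec:chart}

From now on $m=f'(s)$, and a prime denotes $\p_s$. Choose smooth functions $a(s),b(s)$ with
\[
\Delta:=bf'-af''>0,\qquad (a,b)=\begin{cases}(1,0)&\text{near }0,\\(-1,0)&\text{near }s_0,\\(0,1)&\text{for large }s.\end{cases}
\]
To do so, glue these values to $(-f'',f')$ by a partition of unity. Choose a smooth $\kappa>0$ equal to $1$ near $0$ and to $f''/\Delta$ on a neighborhood of $[s_0,\infty)$. Then $\lambda=-\kappa'/\kappa$ vanishes near $0$ and $s_0$, and $\lambda=s+O(1)$ by \eqref{gauss}. Define
\[
\cD h=h'+\lambda h=\kappa\,(h/\kappa)',\qquad Kg=\kappa\int_0^s\frac{mg}\kappa,\qquad\text{so that}\qquad\cD Kg=mg .
\]

Our unknown is a small function $g(t,s)$. It determines $h=Kg$ and a flow through
\begin{equation}\label{chart}
\psi(t,Y)=f+ah,\qquad u(t,Y)=f'+bh,\qquad Y(t,s)=\int_0^sJ,\qquad J=\frac{(f+ah)'}{f'+bh}.
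\end{equation}
The formula for $J$ says that $u=\psi_\eta$. Near the zeros of $m$ it reduces to $J=1+ag$, so nothing is singular there. For large $s$ it is $J=m/(m+h)$. The conditions at the wall hold because $h(t,0)=0$.

Conversely, let $(\psi,u=\psi_\eta)$ be $C^1$-close to $(f,f')$ on an interval. The first two equations of \eqref{chart} have a unique solution $(Y,h)$ near $(s,0)$, since their Jacobian is close to $\pm\Delta$. The function $g=\cD h/m$ equals $a(Y'-1)$ near the zeros of $m$, so it is regular, and $Y'=J$. If $\psi=u=0$ at the wall, then $Y=h=0$ at $s=0$ and $h=Kg$.

The left side of \eqref{auto} is the Jacobian of $(u,\psi)$ with respect to $(t,\eta)$. After multiplication by $J$ it becomes $u_t\psi_s-\psi_tu_s=h_t(b\psi_s-au_s)$, with $\psi,u$ now read as functions of $(t,s)$. So \eqref{auto} is equivalent to
\begin{equation}\label{flow}
h_t=\cF:=\frac{(u_s/J)_s+\psi u_s+\beta(1-u^2)J}{\Delta+(a'b-ab')h}.
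\end{equation}
Substituting $h'=mg-\lambda h$, we find
\[
\cF=\cF_1(s,h,g)\,g'+\cF_0(s,h,g).
\]
The $\cF_i$ are rational in $(h,g)$, with denominators bounded away from zero for small $(h,g)$. Their coefficients are smooth in $s$, and they and their derivatives grow at most polynomially. We have $\cF_0(s,0,0)=0$ by \eqref{FS}. We also have $\cF_1(s,0,0)=1$, because $\p_g(u_s/J)=bm-af''=\Delta$ at the origin. Thus the linear part of $\cF$ is
\begin{equation}\label{M}
Mh=g'+\alpha(s)g+\gamma(s)h,\qquad g=\cD h/m .
\end{equation}

Differentiating \eqref{chart} shows how $h$ responds to a variation $\varphi$ of $\psi$. Since $f$ solves \eqref{auto} exactly, the two linearized equations correspond:
\begin{equation}\label{gauge}
\delta h=\frac{f'\varphi'-f''\varphi}\Delta,\qquad \Delta\,(\p_t-M)\,\delta h=P\varphi .
\end{equation}
On a neighborhood of $[s_0,\infty)$, where $\kappa=f''/\Delta$, this gives
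\begin{equation}\label{crocco}
\delta g=\kappa\,(\varphi'/f'')' .
\end{equation}
Taking $\varphi=e^{-t}$, for which $P\varphi=0$, we get $M\kappa=-\kappa$. So $\gamma=-1$ on that neighborhood. For large $s$, \eqref{flow} gives directly
\begin{equation}\label{far}
mMh=h''+(f+m'/m)h'+\big((m'/m)'-\beta(m+1/m)\big)h,
\end{equation}
whence $\alpha=f-\lambda+2m'/m$. Therefore $\alpha$ and $\gamma$ are bounded on $[0,\infty)$.

\subsection{Function Spaces}\label{sec:spaces}

We use the notation of Section \ref{sec:weak} with $\Sigma=(0,\infty)$, $m=f'$ and $\ud\nu=\ud s/\kappa$. Let $H=L^2(\nu)$. As $m$ is bounded, $V=H^1(\nu)$.

\begin{lemma}\label{lem:spaces}
For $v\in V$ we have $\|\langle s\rangle v\|_H+\|\kappa^{-1/2}v\|_\infty\lesssim\|v'\|_H$. The embedding $V\subset H$ is compact, and $K:H\to V$ is bounded. The formula $\langle\cD h,v\rangle=-\int hv'\ud\nu$ defines an isomorphism $\cD:H\to V'$, for which $\cD Kg=mg$.
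\end{lemma}

\begin{proof}
Recall that $\lambda=s+O(1)$, and use
\[
\kappa\,(sv^2/\kappa)'=v^2+2svv'+s\lambda v^2=v^2+2sv\,\cD v-s\lambda v^2 .
\]
For compactly supported $v$, integrate the first form, and use $\|v\|_\infty\le\|\kappa\|_{L^1}^{1/2}\|v'\|_H$ on bounded intervals. This bounds $\|\langle s\rangle v\|_H$ and gives compactness. The pointwise bound follows by integrating $(v^2/\kappa)'$. For $v=Kg$, integrate the second form over $(0,R)$, where the boundary term has a favorable sign. This gives $\|\langle s\rangle Kg\|_H\lesssim\|g\|_H$, and then $(Kg)'=mg-\lambda Kg\in H$.

Finally, $v\mapsto v'$ is bounded below from $V$ to $H$ and has dense range. So it is an isomorphism, and so is its adjoint. The last identity is an integration by parts, using $Kg(0)=0$.
\end{proof}

In particular $W=\{g\in L^2V:\p_tKg\in L^2H\}$. For $k\ge1$ define
\begin{align*}
X_k&=\{g\in H^k_tV:\ Kg\in H^{k+1}_tH\},\\
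X_k^0&=\{g\in X_k:\ \p_t^jKg|_\Gamma=0\text{ for }j\le k\},\\
\cY_k&=\{G\in H^k_tH:\ \p_t^jG|_\Gamma=0\text{ for }j<k\}=I^kL^2H .
\end{align*}
For $g\in X_k^0$ and $j\le k$ we have $\p_t^jg\in W_0$, since $mg=\cD Kg$.

Every nonlinear term of $\cF$ carries an extra factor $g$ or $h$. This factor is $O(\kappa^{1/2}\|g\|_V)$ and absorbs the growth of the coefficients. So $\cF$ is smooth, with bounded derivatives, from a ball of $V$ to $H$. As $H^k(0,T)$ is an algebra, the map
\[
\cN(g)=\p_tKg-\cF
\]
is smooth from a ball of $X_k$ to $H^k_tH$. Its derivative at $0$ is $\cL g=(\p_t-M)Kg$.

\subsection{Data on the Sides}

Let $\eta_1$ be the positive zero of $u(0,\cdot)$. In the variables $(t,\eta)$, conditions \eqref{sides} and \eqref{mean} read
\[
f''\,\p_\eta\Big(\frac{u-f'}{f''}\Big)=\begin{cases}d(s_0\eta/\eta_1),&t=0,\ \eta>\eta_1,\\ d(\eta),&t=T,\ \eta<s_0,\end{cases}\qquad\qquad\int_0^{s_0}\frac d{f''}=0 .
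\]
Here $d$, a function on $(0,\infty)\setminus\{s_0\}$, is a fixed linear rescaling of $\eps F$. Fix a large $R$. Let $\cE$ be the Banach space of $d$ which are $C^N$ up to $s_0$ on each side, are supported in $[1/R,R]$, vanish at the zero of $f''$, and satisfy the integral condition. Integrating, we obtain
\begin{equation}\label{profiles}
\begin{aligned}
t=0:&\quad u=f'+f''\Big(\int_{\eta_1}^\eta\frac{d(s_0\eta'/\eta_1)}{f''(\eta')}\ud\eta'-\frac{f'(\eta_1)}{f''(\eta_1)}\Big),&&\psi=f(s_0)-\mu+\int_{\eta_1}^\eta u,\\
t=T:&\quad u=f'+f''\int_0^\eta\frac d{f''},&&\psi=\int_0^\eta u .
\end{aligned}
\end{equation}
The numbers $\eta_1$ and $\mu$ are unknowns. Write $p=(d,\mu,\eta_1)$ and $p_0=(0,0,s_0)$.

For $p$ near $p_0$, Section \ref{sec:chart} converts \eqref{profiles} into functions $h_0[p],g_0[p]$ on $\Gamma$, with $h_0(s_0^+)=\mu$. A flow \eqref{chart} attains the data $d$ exactly when, for some $\mu$ and $\eta_1$,
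\begin{equation}\label{attain}
Kg|_\Gamma=h_0[p],\qquad \eta_1=\int_0^{s_0}J(0,s)\ud s .
\end{equation}
Indeed, the first condition fixes $J$ on $\Gamma$, and the second fixes the constant of integration in $Y(0,\cdot)$.

The evaluation map $(d,\eta)\mapsto d(\eta)$ is $C^N$, so $h_0,g_0$ are jointly $C^{N-2}$ in $(p,s)$ on each side of $s_0$. They vanish near $s=0$. For large $s$ we have $h_0=f'(Y)-f'(s)+C(p)f''(Y)$ with $Y-s$ bounded. Hence $h_0$, $g_0$ and their derivatives are $O(e^{-s^2/2+Cs})$. By \eqref{crocco}, their variations at $p_0$ satisfy
\begin{equation}\label{lindata}
\delta g_0=\delta d/\Delta\ \text{ on a neighborhood of }[s_0,\infty),\qquad \delta h_0(s_0^+)=\delta\mu .
\end{equation}
In particular $\p_\mu h_0=\kappa1_{s>s_0}$ and $\p_{\eta_1}h_0=0$ at $p_0$.

\section{Analysis of the Constraints}

\subsection{The Linearized Problem}

\begin{proposition}\label{prop:weak}
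The map $\cL:W_0\to L^2H$ is an isomorphism for all $T>0$ outside a set which is finite in every bounded interval.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:spaces} it suffices to study $\cD\cL=m\p_t+A$, where
\[
\langle Ag,v\rangle=\int(g'+\alpha g+\gamma Kg)\,v'\ud\nu,\qquad \langle Ag,g\rangle\ge\tfrac12\|g\|_V^2-C\|g\|_H^2 .
\]
By Lemma \ref{lem:weak}, $m\p_t+A+C$ is invertible. The embedding $W\subset L^2H$ is compact by the Aubin--Lions lemma, since $V\subset H$ is compact and $g\mapsto mg$ injects $H$ into $V'$. So $m\p_t+A$ is Fredholm of index zero. By \eqref{trace} and the compactness of $V\subset H$, an element of its kernel satisfies
\[
\|g\|_{L^2V}^2\le C\|g\|_{L^2H}^2\le\tfrac12\|g\|_{L^2V}^2+C\iint|m|g^2\ud\nu\ud t\le(\tfrac12+CT)\|g\|_{L^2V}^2 .
\]
Hence the operator is invertible for all small $T$. Rescaled to the interval $(0,1)$ it becomes $T^{-1}m\p_t+A$, which is analytic in $T$. We conclude by the analytic Fredholm theorem: an analytic family of Fredholm operators on a connected set, invertible at one point, is invertible off a discrete set.
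\end{proof}

The exceptional $T$ define the resonant lengths. From now on $T$ is not exceptional.

\subsection{Constraints at the Corners}

For $0\le j<k$ fix smooth $Q_j^\pm\in\cE$, supported on the side $\pm(s-s_0)>0$ and equal there to $(s-s_0)^{3j+2}$ near $s_0$. Write $q\cdot Q=\sum q_j^\pm Q_j^\pm$.

\begin{lemma}\label{lem:corner}
Near $p_0$ there are $C^1$ maps $q(p)\in\R^{2k}$ and $g^a(p)\in X_k$, vanishing at $p_0$, such that
\[
Kg^a|_\Gamma=h_0[d+q\cdot Q,\mu,\eta_1],\qquad \cN(g^a+w)\in\cY_k\ \text{ for all small }w\in X_k^0 .
\]
At $p_0$ we have $\p_{\eta_1}g^a=0$, and $\delta q=0$ whenever $\delta d$ vanishes near $s_0$.
\end{lemma}

\begin{proof}
Let $\xi$ be a cutoff equal to $1$ near $s_0$, with small support. Starting from $h_0[p],g_0[p]$, we define $h_j,g_j$ on $\Gamma$ for $j\le k$. Let $\tilde h_{j+1}$ be the expression for $\p_t^j\cF$ given by the chain rule, with $\p_t^i(h,g)$ replaced by $(h_i,g_i)$. On each side set
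\[
r_j^\pm=\tilde h_{j+1}'(s_0^\pm),\qquad h_{j+1}=\tilde h_{j+1}-r_j^\pm(s-s_0)\xi,\qquad g_{j+1}=\cD h_{j+1}/m .
\]
The last numerator vanishes at $s_0$ and near $0$. Each step costs at most three derivatives and preserves the Gaussian decay. So $r=(r_j^\pm)\in\R^{2k}$ is $C^1$ in $p$, and so are $h_j,g_j$, with values in $H^1(\nu)$ on each side.

Near $s_0$ the recursion linearizes at $p_0$ to
\[
m\,\delta g_{j+1}=(\delta g_j'+\alpha\,\delta g_j)'-m\,\delta g_j-\delta r_j^\pm,\qquad \delta g_0=\delta d/\Delta .
\]
Thus $\delta r=0$ if $\delta d$ vanishes near $s_0$. If $\delta d=Q_i^\pm$, then on that side $\delta g_j$ vanishes at $s_0$ to exact order $3(i-j)+2$ for $j\le i$. Hence $\delta r_j^\pm=0$ for $j<i$, and $\delta r_i^\pm\ne0$. The equation $r(d+q\cdot Q,\mu,\eta_1)=0$ therefore has an invertible triangular derivative in $q$. It defines a locally unique $q(p)$.

Form the $h_j,g_j$ for these corrected data. Extend $g_j|_{s>s_0}$ to $[0,s_0]$ as $g_j(s_0^+)\xi_1+h_j(s_0^+)\xi_2$. Here $\xi_1,\xi_2$ are fixed smooth functions for which $(\xi_i,K\xi_i)$ equals $(1,0)$, respectively $(0,1)$, at $s_0$. Extend $g_j|_{s<s_0}$ to $[s_0,\infty)$ as $g_j(s_0^-)\xi$. Both extensions lie in $V$ and satisfy $Kg_j=h_j$ on the original side.

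Let $g^a$ be the Hermite polynomial in $t$ whose derivatives of order $j\le k$ are the first extensions at $t=0$ and the second at $t=T$. For $w\in X_k^0$ and $j<k$ we get $\p_t^j\cN(g^a+w)|_\Gamma=h_{j+1}-\tilde h_{j+1}=0$. Finally, a variation of $\eta_1$ at $p_0$ changes neither $q$ nor $h_0$ to first order, and hence none of the $h_j,g_j$.
\end{proof}

\subsection{Constraints along the Interface}

\begin{lemma}\label{lem:codim}
The subspace $\cL X_k^0\subset\cY_k$ is closed, of codimension at most $2k+1$.
\end{lemma}

\begin{proof}
Given $G\in\cY_k$, let $\hat g\in W_0$ solve $\cL\hat g=\p_t^kG$, and put $\hat h=K\hat g$. Then
\begin{equation}\label{system}
\cD\hat h=m\hat g,\qquad \p_t\hat h=\hat g'+\alpha\hat g+\gamma\hat h+\p_t^kG .
\end{equation}
Since $\hat g|_\Gamma=0$, the trace $\hat h|_\Gamma$ is a multiple of $\kappa1_{s>s_0}$. Require this multiple to vanish, and require
\[
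\int_0^Tt^j\hat g(t,s_0)\ud t=\int_0^Tt^j\hat h(t,s_0)\ud t=0,\qquad 0\le j<k .
\]
These are $2k+1$ continuous linear conditions on $G$. Under them, $g=I^k\hat g$ and $h=I^k\hat h$ have no jump across $s_0$. Applying $I^k$ to \eqref{system} gives $h=Kg$, $g\in X_k^0$ and $\cL g=G$.
\end{proof}

For $e\in C_c^\infty(s_0,\infty)$ put $z_e=\sum_{j\le k}t^jM^je/j!$, now with $M$ as in \eqref{M}. Then
\[
G_e:=(\p_t-M)z_e=-t^kM^{k+1}e/k!\in\cY_k .
\]

\begin{proposition}\label{prop:span}
The space $\cY_k$ is spanned by $\cL X_k^0$ and the functions $G_e$.
\end{proposition}

\begin{proof}
The span is closed by Lemma \ref{lem:codim}. Suppose that $\Theta\in L^2H$ satisfies $\iint\Theta\,\p_t^kG\ud\nu\ud t=0$ for all $G$ in it. We must show that $\Theta=0$.

Let $\zeta$ be smooth and compactly supported in $[0,T]\times(\Sigma\setminus\{s_0\})$, with $\zeta|_\Gamma=0$. Then $I^k\zeta\in KX_k^0$, so
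\begin{equation}\label{dual}
\iint\Theta\,(\p_t-M)\zeta\ud\nu\ud t=0 .
\end{equation}
Thus $\p_t\Theta=-M^*\Theta$ away from $s_0$, where $M^*$ is the formal adjoint for $\nu$. Testing on $G_e$ shows that \eqref{dual} also holds for the $t$-independent function $M^ke$. Writing $\zeta=(\zeta-\zeta|_{t=0})+\zeta|_{t=0}$, we deduce
\begin{equation}\label{dual2}
\iint\Theta\,M^k(\p_t-M)\zeta\ud\nu\ud t=0\qquad\text{for all }\zeta\in C_c^\infty([0,T]\times(s_0,\infty)).
\end{equation}
Extend $\Theta$ by zero to all $t\in\R$. By \eqref{dual2}, $Z=(M^*)^k\Theta$ solves the parabolic equation $(\p_t+M^*)Z=0$ on $\R\times(s_0,\infty)$, so it is smooth there. It vanishes for $t\notin[0,T]$ and equals $(-\p_t)^k\Theta$ for $0<t<T$.

\step{Step 1: $Z=0$ for large $s$.} Fix any large $s_1$, and consider $-ME=\sigma E$ on $(s_1,\infty)$ with $E(s_1)=0$. By \eqref{far}, the substitution $E=z\exp(-\frac12\int(f+m'/m))$ turns this into
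\[
-z''+Uz=\sigma mz,\qquad U=s^2/4+O(s).
\]
By min-max comparison with the harmonic oscillator, this problem has simple eigenvalues $\sigma_j\to\infty$ with $\sigma_j\le Cj$. Since $U\to\infty$, its eigenfunctions and their derivatives decay faster than every exponential. Hence $E$ and its derivatives, multiplied by any polynomial, lie in $H$.

Let $(\sigma,E)$ be an eigenpair, and let $\xi$ vanish near $s_1$ and equal $1$ near infinity. By the decay just noted, we may cut off at infinity and use $\zeta=e^{-\sigma t}\xi E$ in \eqref{dual2}. With $\hat Z=\int e^{-\sigma t}Z\ud t$, which solves $(M^*+\sigma)\hat Z=0$, this gives
\[
0=\int_{s_1}^\infty\hat Z\,(M+\sigma)(\xi E)\ud\nu=-\int_{s_1}^\infty\hat Z\,(M+\sigma)\big((1-\xi)E\big)\ud\nu=\frac{\hat ZE'}{m\kappa}(s_1).
\]
As $E'(s_1)\ne0$, the function $Z(\cdot,s_1)$ is orthogonal to every $e^{-\sigma_jt}$. M\"untz's theorem states that for distinct positive $\sigma_j\to\infty$ with $\sum1/\sigma_j=\infty$, these exponentials span a dense subspace of $L^2(0,T)$. So $Z(\cdot,s_1)=0$.

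\step{Step 2: $\p_t^k\Theta=0$ on $(0,T)\times\Sigma$.} Let $\varphi\in C_c^\infty((0,T)\times\Sigma)$. The function $\delta h$ in \eqref{gauge} lies in $KX_k^0$, because $\delta g$ is smooth at $s_0$ by \eqref{crocco}. Thus $P\varphi/\Delta\in\cL X_k^0$. This says that the distribution $\p_t^k\Theta/(\Delta\kappa)$ is annihilated by the transpose of $P$, an operator with analytic coefficients and principal part $\p_s^3$.

By Holmgren's theorem \cite[Theorem 8.6.5]{Ho}, such a distribution vanishes near a noncharacteristic $C^1$ curve if it vanishes on one side of it. The parabolas $s=c+\Lambda(t-t_0)^2$ are noncharacteristic. Fix $t_0\in(0,T)$, take $\Lambda$ large, and lower $c$ towards $0$. By Step 1, a first contact with the support would occur at an interior point, which is impossible.

\step{Step 3.} So $\Theta$ is a polynomial in $t$ on $(0,T)$. By \eqref{dual} it vanishes on the outflow boundary, and then so does every $\p_t^j\Theta=(-M^*)^j\Theta$. Therefore $\Theta=0$.
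\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: choice of the corrections.} For $e\in C_c^\infty(s_0,\infty)$ put $d_e=\Delta\cD e/m$. Let $g_e$ and $g_\mu$ be the derivatives of $g^a$ at $p_0$ in the directions $d_e$ and $\mu$, where $R$ is taken large enough that $d_e\in\cE$. Lemma \ref{lem:corner} and \eqref{lindata} give
\[
\cL g_e,\ \cL g_\mu\in\cY_k,\qquad Kg_e|_\Gamma=e,\qquad Kg_\mu|_\Gamma=\kappa1_{s>s_0}.
\]
It follows that $\p_t^jKg_e|_\Gamma=M^je$ for $j\le k$. So $Kg_e-z_e\in KX_k^0$, and $\cL g_e=G_e$ modulo $\cL X_k^0$. It also follows that $g_\mu\in W_0\setminus X_k^0$.

By Proposition \ref{prop:weak}, $\cL$ is injective on $X_k^0\oplus\R g_\mu$. By Lemma \ref{lem:codim}, the image has codimension $k'\le2k$ in $\cY_k$. By Proposition \ref{prop:span} we can choose $e_1,\dots,e_{k'}$, independently of $R$, so that
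\begin{equation}\label{iso}
(w,\mu,c)\longmapsto\cL\Big(w+\mu g_\mu+\sum_ic_ig_{e_i}\Big)
\end{equation}
is an isomorphism from $X_k^0\times\R\times\R^{k'}$ onto $\cY_k$.

\step{Step 2: existence.} Add to $\bar F$ a multiple of one fixed element of $\cP$ so that \eqref{mean} holds. Let $\bar d\in\cE$ be the corresponding datum, so that $\|\bar d\|_\cE\lesssim\eps\|\bar F\|_{C^N}$. Consider the following system for $(w,\mu,c,\eta_1)$:
\begin{equation}\label{IFT}
\cN(g)=0,\qquad \eta_1-\int_0^{s_0}J(0,s)\ud s=0,\qquad\text{where }g=g^a\Big(\bar d+\sum_ic_id_{e_i},\mu,\eta_1\Big)+w .
\end{equation}
By Lemma \ref{lem:corner}, the left sides define a $C^1$ map into $\cY_k\times\R$. It vanishes at $(0,0,0,s_0)$ when $\bar d=0$. Since $\p_{\eta_1}g^a(p_0)=0$, its derivative there is block triangular, with diagonal blocks \eqref{iso} and $1$.

The implicit function theorem gives a locally unique solution, which is $C^1$ in $\bar d$, with
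\[
\|g\|_{X_k}+|c|+|q|\lesssim\|\bar d\|_\cE .
\]
By \eqref{flow} and \eqref{attain}, the flow \eqref{chart} solves the Prandtl system with the smooth data $d=\bar d+\sum c_id_{e_i}+q\cdot Q$. We have used $1+k'+2k\le4k+1$ fixed corrections. Dividing by $\eps$ gives the assertions about $\mathbf A$ and $\cN_{side}$.

\step{Step 3: return to $(x,y)$.} Let $\cZ_j$ be the space of $z(t,s)$ such that $\p_t^i\p_s^lz\in L^2$, with every polynomial weight, whenever $i\le j$ and $i+l\le j+1$. It is an algebra for $j\ge1$. We know that $g,h\in H^k_tH^1_s$ with all such weights. The equations
\[
h'=mg-\lambda h,\qquad g'=(h_t-\cF_0)/\cF_1
\]
trade one $t$-derivative for one $s$-derivative. By induction $g,h\in H^{k-i}_tH^{1+i}_s$ for $i\le k$, that is, $g,h\in\cZ_k$. Hence $J-1\in\cZ_k$ and $Y-s\in H^k(0,T)+\cZ_k$.

Up to constants and powers of $x$, the functions $\eps u_R$ and $\eps\p_yu_R$ are $u-f'(Y)$ and $u_s/J-f''(Y)$. Both lie in $\cZ_k$, with seminorms $O(\|g\|_{X_k})$. The derivative at fixed $y$ is
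\[
x\p_x=c_\beta^2\p_t+J^{-1}\big(\tfrac{n-1}2Y-c_\beta^2Y_t\big)\p_s .
\]
It maps $\cZ_j$ to $\cZ_{j-1}$ for $2\le j\le k$, by the algebra property. It maps $\cZ_1$ to $L^2$, because $Y_t\in L^2_tL^\infty_s$ and $\p_s\cZ_1\subset L^\infty_tL^2_s$. This proves \eqref{bound}.

\step{Step 4: uniqueness.} Let $g$ be small in $X_1$, solve \eqref{flow}, and attain the data $d$. Then \eqref{attain} holds for some $p=(d,\mu,\eta_1)$ near $p_0$. We use the constructions above with $k=1$.

The equation gives $\p_th|_\Gamma=\tilde h_1$. Since $\p_tg\in W$, its trace $\cD\tilde h_1/m$ lies in $L^2(|m|\nu)$, which forces $r_0^\pm=0$. Hence $q(p)=0$ and $w=g-g^a(p)\in X_1^0$. So $(w,\mu,0,\eta_1)$ solves \eqref{IFT} with $k=1$ and $\bar d=d$, and it is close to $(0,0,0,s_0)$. There is only one such solution.

It remains to check that a solution with $\|\psi_P-\psi_{FS}\|_{C^9}+\|d\|_\cE\le\delta$ lies in this class when $\delta$ is small. By Section \ref{sec:chart} it has the form \eqref{chart}. Here $h,h'=O(\delta)$, and the derivatives of $h$ and $Y-s$ up to order $8$ are $O(\delta\langle s\rangle^C)$. Only the decay in $s$ is at issue. For large $s$, \eqref{flow} reads
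\[
mh_t=(1+h/m)h''+(s+O(1))h'+O(1)h .
\]
The function $C\delta e^{Ct-0.45s^2}$ is a supersolution. It dominates $|h|$ on the parabolic boundary of $\{s>s_1\}$, by \eqref{profiles}. Since $h$ is bounded, the maximum principle gives $|h|\lesssim\delta e^{-0.45s^2}$. By interpolation, the derivatives of $h$ up to order $3$ are $O(\delta e^{-0.28s^2})$, as $0.28<\frac58\cdot0.45$. Since $\kappa^{1/2}=e^{-s^2/4+O(s)}$, we conclude that $\|g\|_{X_1}\lesssim\delta$.
\end{proof}

\end{document}
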